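\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{L\log L}
\newcommand{\step}[1]{\par\medskip\noindent\underline{\bf #1}\par\smallskip\noindent}

\title{\bf Continuous solutions to diagonal hyperbolic systems\\
with large and monotone data:\\ a short proof by characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
El Hajj and Monneau showed that a diagonal hyperbolic system on the line has a global continuous solution if the data are bounded and nondecreasing with gradient in $\LL$, and the Jacobian of the speeds is non-negative on the positive cone. We give a short proof. The approximate solutions come from the Cauchy--Lipschitz theorem, and the gradient entropy estimate comes from a change of variables.

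Their statement also bounds a dissipation integral, which their proof controls only for the approximate solutions. We obtain that bound for our approximate solutions. We also prove it for the limit if the system is strictly hyperbolic or the Jacobian has a positive semidefinite symmetric part, and in general away from an explicit set of degenerate states. On that set we do not prove it.
\end{abstract}

\noindent{\small{\bf AMS Classification:} 35L45, 35L60, 35Q74.}\\
\noindent{\small{\bf Key words:} Global existence, diagonal hyperbolic system, gradient entropy, characteristics, mollified velocity.}

\section{Introduction and main result}

\subsection{Setting of the problem}

We consider the Cauchy problem
\begin{equation}\tag{P}\label{P}
\partial_t u^i+a^i(u)\,\partial_x u^i=0\quad\text{on }(0,+\infty)\times\R,\qquad i=1,\dots,M,
\end{equation}
\begin{equation}\tag{ID}\label{ID}
u(0,\cdot)=u_0 .
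\end{equation}
The speeds $a^i$ are defined on a box $U=\prod_i[\alpha^i,\beta^i]$, and they may coincide or cross. We write $|\cdot|$ for the $\ell^1$ norm of $\R^M$, and we set
$$a^i_{,j}=\frac{\partial a^i}{\partial u^j},\qquad Q(v,\xi)=\sum_{i,j}a^i_{,j}(v)\,\xi_i\xi_j .$$
The hypotheses are those of \cite{EM}, except that $a$ need not be $C^\infty$.
\begin{itemize}
\item[$(H1)$] $a\in C^1(U)$, with $|a^i(v)|\le M_0$ and $|a^i(v)-a^i(v')|\le M_1|v-v'|$ on $U$.
\item[$(H2)$] $Q(v,\xi)\ge0$ for all $v\in U$ and $\xi\in[0,+\infty)^M$.
\item[$(H3)$] $u_0$ takes its values in $U$, each $u_0^i$ is nondecreasing, and $\partial_xu_0^i\in\LL(\R)$.
\end{itemize}
Here $\LL(\R)$ consists of the $g\in L^1(\R)$ with $\int|g|\ln(1+|g|)<+\infty$, and
$$\|g\|_{\LL}=\inf\Big\{\lambda>0:\ \int_\R\frac{|g|}{\lambda}\ln\Big(1+\frac{|g|}{\lambda}\Big)\le1\Big\}.$$
Let $f$ be the non-negative convex $C^1$ function equal to $0$ on $[0,1/e]$ and to $s\ln s+1/e$ for $s\ge1/e$. If all components of $u$ are nondecreasing in $x$, its gradient entropy and its dissipation are
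$$\N[u](t)=\sum_i\int_\R f(\partial_xu^i(t,x))\,dx,\qquad
\D[u](t)=\int_0^t\!\!\int_\R Q(u,\partial_xu)\,dx\,ds .$$
Both are non-negative, the second by $(H2)$.

\subsection{Main result}

\begin{theo}[\bf Global existence of a continuous solution]\label{th1}
Assume $(H1)$, $(H2)$ and $(H3)$. There is a continuous map $u:[0,+\infty)\times\R\to U$ with the following properties for every $T>0$.

\medskip\noindent
{\bf i) Weak solution.} The map $u$ belongs to $W^{1,1}_{loc}$, solves \eqref{P} in the sense of distributions and satisfies \eqref{ID}. Moreover
$$\partial_xu\in[L^\infty((0,T);\LL(\R))]^M,\qquad u-u_0\in[C([0,T];\LL(\R))]^M .$$
For all $t\in[0,T]$, each $u^i(t,\cdot)$ is nondecreasing, and
\begin{equation}\label{bounds}
\|u^i(t,\cdot)\|_{L^\infty(\R)}\le\|u^i_0\|_{L^\infty(\R)},\qquad \N[u](t)\le C_1 .
\end{equation}
The solution is a locally uniform limit of $C^1$ maps $u^n$, nondecreasing in $x$, such that
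\begin{equation}\label{entn}
\N[u^n](t)+\D[u^n](t)\le C_1\qquad\text{for all }t\in[0,T].
\end{equation}

\noindent
{\bf ii) Modulus of continuity.} For $t\in[0,T]$, $x\in\R$ and $\delta,h\ge0$,
\begin{equation}\label{modulus}
|u(t+\delta,x+h)-u(t,x)|\le C_2\left(\frac1{\ln(1+1/\delta)}+\frac1{\ln(1+1/h)}\right).
\end{equation}
The constant $C_1$ depends only on $T$, $M$, $M_1$, $\|u_0\|_{L^\infty}$ and $\|\partial_xu_0\|_{\LL}$. The constant $C_2$ depends only on these and on $M_0$.
\end{theo}

The statement in \cite{EM} has $u$ in place of $u-u_0$ in the time continuity. It must be read as above, since a nonzero monotone function is not integrable on $\R$.

That statement also asserts the inequality
\begin{equation}\label{full}
\N[u](t)+\D[u](t)\le C_1
\end{equation}
for the solution itself. In \cite{EM} it is derived for the viscous approximations (Proposition~5.2), but the term $\D$ is not carried to the limit (Section~6.2). This step is not automatic, because $(H2)$ does not make $Q$ convex in $\xi$. Our second result addresses it.

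For a set $I$ of indices, put $Q_I(v,\xi)=\sum_{i,j\in I}a^i_{,j}(v)\xi_i\xi_j$. At a state $v_*\in U$, partition the indices into classes according to the value of $a^i(v_*)$. We call $v_*$ {\em regular} if, for each class $I$, the form $Q_I(v,\cdot)$ is positive semidefinite for all $v\in U$ near $v_*$. By $(H2)$, this condition always holds for a class with one element. The regular states form an open subset of $U$.

\begin{theo}[\bf Dissipation of the limit]\label{th2}
The solution of Theorem \ref{th1} satisfies, for all $t\in[0,T]$,
$$\N[u](t)+\iint_{G_t}Q(u,\partial_xu)\le C_1,\qquad
G_t=\{p\in(0,t)\times\R:\ u(p)\text{ is regular}\}.$$
In particular, \eqref{full} holds if the speeds are pairwise distinct on $U$, or if $Q(v,\cdot)$ is positive semidefinite for all $v\in U$.
\end{theo}

The second case includes the dislocation model and the example with crossing eigenvalues in \cite{EM}.

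\begin{rem}[\bf What is not proved]
Theorem \ref{th1} contains every part of \cite[Theorem 1.1]{EM} for which a proof is given there. With Theorem \ref{th2}, it gives the complete statement whenever all states are regular. We fall short of the literal statement in one respect: we do not bound the part of $\D[u]$ carried by the points where $u$ is not regular. Remark \ref{ex} shows that lower semicontinuity fails there.
\end{rem}

\subsection{A brief review of some related literature}

The proof in \cite{EM}, and in its revised version \cite{EM2}, is by vanishing viscosity. It relies on parabolic existence and regularity theory, maximum principles, Simon's compactness lemma and Orlicz spaces. The entropy $\N$, the function $f$ and the use of $(H2)$ are taken from these papers. A related estimate appears in Cannone et al.\ \cite{CEMR}.

Monasse and Monneau \cite{MM} gave a second construction of continuous solutions, by a semi-explicit upwind scheme. It requires two CFL conditions, a nonlinear solve at each step and discrete entropy inequalities. Their convergence theorem does not include the term $\D$. Under uniform strict hyperbolicity, Jourdain and Reygner \cite{JR} construct solutions from sticky particles.

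We instead mollify the velocity, as Leray did \cite{Ler}. We use the same even kernel twice, so that the entropy production keeps its sign. This device is known for nonlinear diffusion equations: see Lions and Mas-Gallic \cite{LMG}, Carrillo, Craig and Patacchini \cite{CCP}, and Burger and Esposito \cite{BE}. See also Dietert and Moussa \cite{DM} for other mollifications that preserve an entropy. Solving a mean-field transport equation through its characteristics is classical as well \cite{Dob}.

Our contribution is to apply these ideas to \eqref{P}. Monotonicity and the $L^\infty$ bound then hold by construction, the data are transported exactly, and there is no discretization error to estimate. The only tools needed for Theorem \ref{th1} are the Cauchy--Lipschitz, Arzel\`a--Ascoli and Dunford--Pettis theorems, together with convexity.

The proof of Theorem \ref{th2} combines the weak continuity of Jacobians \cite{Tar} with the blow-up method of Fonseca and M\"uller \cite{FM}. Its last step is a simple case of the identity ${\rm Det}=\det$ of M\"uller \cite{Mul} and De Lellis and Ghiraldin \cite{DG}, which we prove directly.

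\subsection{Organization of the paper}

Section \ref{s2} constructs the approximate solutions, Section \ref{s3} estimates them, and Section \ref{s4} completes the proof of Theorem \ref{th1}. Section \ref{s5} proves Theorem \ref{th2} and is not used elsewhere.

\section{Global existence for an approximated system}\label{s2}

Let $\eta_\e\ge0$ be a smooth even mollifier of integral $1$, supported in $[-\e,\e]$. All convolutions are in $x$. We set
$$w_0=\partial_xu_0,\qquad m=\int_\R|w_0|\le2\sum_i\|u_0^i\|_{L^\infty}.$$
Formally, the gradient of a solution of \eqref{P} solves continuity equations with velocities $a^i(u)$. We replace these equations by
\begin{equation}\tag{$P_\e$}\label{Pe}
\partial_t\theta^i+\partial_x(b^i\theta^i)=0,\qquad \theta(0,\cdot)=w_0,\qquad
b=\eta_\e*a(u^\e),\qquad \partial_xu^\e=\eta_\e*\theta ,
\end{equation}
and we use only their Lagrangian form. That is, $X^i$ denotes the flow of $b^i$,
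$$\partial_tX^i(t,y)=b^i(t,X^i(t,y)),\qquad X^i(0,y)=y,$$
and $\theta^i\ge0$ is defined by
\begin{equation}\label{theta}
\theta^i(t,X^i(t,y))\,J^i(t,y)=w_0^i(y),\qquad J^i=\partial_yX^i .
\end{equation}

\begin{pro}[\bf Approximate solutions]\label{exist}
For each $\e>0$ there is a $C^1$ map $u^\e:[0,+\infty)\times\R\to U$ such that
$$u^\e(0,\cdot)=\eta_\e*u_0,\qquad u_0^i(-\infty)\le u^{\e,i}\le u_0^i(+\infty),$$
and, with $b=\eta_\e*a(u^\e)$ and $\theta$ given by \eqref{theta},
\begin{equation}\label{deriv}
\partial_xu^{\e,i}=\eta_\e*\theta^i,\qquad \partial_tu^{\e,i}=-\eta_\e*(b^i\theta^i).
\end{equation}
\end{pro}

\begin{proof}[\bf Proof of Proposition \ref{exist}]
Let $R(x)=\int_{-\infty}^x\eta_\e$. For $X=(X^1,\dots,X^M)$ with each $X^i-{\rm id}$ bounded and continuous, put
$$v^i[X](x)=u_0^i(-\infty)+\int_\R R\big(x-X^i(y)\big)\,w_0^i(y)\,dy,\qquad b[X]=\eta_\e*a(v[X]).$$
Since $0\le R\le1$, the function $v^i[X]$ lies between $u_0^i(-\infty)$ and $u_0^i(+\infty)$. Thus $v[X]$ takes its values in $U$, and $(H1)$ gives
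$$|b^i[X]|\le M_0,\qquad |\partial_xb^i[X]|\le M_0\|\eta_\e'\|_{L^1},\qquad
|b^i[X]-b^i[Y]|\le M_1m\|\eta_\e\|_{L^\infty}\|X-Y\|_{\infty}.$$
Hence $X\mapsto(b^i[X]\circ X^i)_i$ is globally Lipschitz for the sup norm. By the Cauchy--Lipschitz theorem in the Banach space $C_b(\R)^M$, applied to $X-{\rm id}$, the equation
$$\partial_tX^i=b^i[X]\circ X^i,\qquad X^i(0,\cdot)={\rm id},$$
has a solution for all $t\ge0$.

Set $u^\e(t,\cdot)=v[X(t)]$ and $b(t,\cdot)=b[X(t)]$. The functions $b$ and $\partial_xb$ are bounded and continuous, and $X^i$ is the flow of $b^i$. Therefore $X^i(t,\cdot)$ is an increasing $C^1$ diffeomorphism of $\R$, with
\begin{equation}\label{J}
\partial_tJ^i=\partial_xb^i(t,X^i)\,J^i,\qquad J^i(0,\cdot)=1 .
\end{equation}
Differentiating $v^i[X(t)](x)$ under the integral sign shows that $u^\e$ is $C^1$, and the change of variables $z=X^i(t,y)$ then gives \eqref{deriv}. Finally, $v[{\rm id}]=\eta_\e*u_0$ by an integration by parts.
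\end{proof}

We write $w^\e=\partial_xu^\e$. By \eqref{theta} and \eqref{deriv}, we have $w^{\e,i}\ge0$ and $\int_\R|w^\e(t,\cdot)|=m$. Moreover
\begin{equation}\label{transport}
\partial_tu^{\e,i}+c^{\e,i}\,w^{\e,i}=0,
\end{equation}
where $c^{\e,i}=\eta_\e*(b^i\theta^i)\big/(\eta_\e*\theta^i)$ if $w^{\e,i}>0$, and $c^{\e,i}=b^i$ otherwise. Since $\theta^i\ge0$,
\begin{equation}\label{average}
c^{\e,i}(t,x)\ \text{ is a weighted average of }\ a^i(u^\e(t,\cdot))\ \text{ over }\ [x-2\e,x+2\e].
\end{equation}

\section{$\e$-uniform {\it a priori} estimates}\label{s3}

We need three elementary inequalities. For $s,\lambda\ge0$ and $\kappa\ge1$,
\begin{gather}
\ln(1+s)\le\kappa\ln(1+s/\kappa),\label{e1}\\
f(s)\le s\ln(1+s)\le f(s)+2s,\label{e2}\\
\lambda s\le f(s)+(e^\lambda-1)/e.\label{e3}
\end{gather}
The first follows from concavity. The second is clear for $s\le1/e$, and for $s\ge1/e$ it follows from $1/e\le s\ln(1+1/s)\le2s$. The third holds because $\lambda s-f(s)$ is maximal at $s=e^{\lambda-1}$. From \eqref{e1}, \eqref{e2} and the definition of the norm, we get for $0\le g\in L^1(\R)$
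\begin{equation}\label{norm}
\int f(g)\le\max(1,\|g\|_{\LL})^2,\qquad
\|g\|_{\LL}\le\max\Big(1,\int f(g)+2\int g\Big).
\end{equation}

\begin{pro}[\bf Gradient entropy inequality]\label{entropy}
For all $\e>0$ and $t\in[0,T]$,
$$\N[u^\e](t)+\D[u^\e](t)\le C_1:=\sum_i\max(1,\|w_0^i\|_{\LL})^2+\frac{MM_1mT}{e}.$$
\end{pro}

\begin{proof}[\bf Proof of Proposition \ref{entropy}]
By \eqref{theta},
$$\int_\R f(\theta^i(t,x))\,dx=\int_\R f(w_0^i/J^i)\,J^i\,dy .$$
Since $sf'(s)-f(s)=(s-1/e)_+$, equation \eqref{J} gives
$$\partial_t\big[f(w_0^i/J^i)\,J^i\big]=-\big[(\theta^i-1/e)_+\,\partial_xb^i\big](t,X^i)\;J^i .$$
The right-hand side is bounded in absolute value by the integrable function $\|\partial_xb^i\|_{L^\infty}w_0^i$. We may therefore integrate in $t$ and $y$, and return to the variable $x$:
\begin{equation}\label{identity}
\int_\R f(\theta^i(t,\cdot))+\int_0^t\!\!\int_\R(\theta^i-1/e)_+\,\partial_xb^i=\int_\R f(w_0^i).
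\end{equation}
Replacing $(\theta^i-1/e)_+$ by $\theta^i$ changes the double integral by at most $M_1mt/e$. Indeed, the two functions differ by at most $1/e$, and
$$\int_\R|\partial_xb^i|\le\int_\R|\partial_x(a^i(u^\e))|\le M_1m .$$
Because $\eta_\e$ is even, the convolution in $b^i$ can be moved onto $\theta^i$:
$$\sum_i\int_\R\theta^i\,\partial_xb^i=\sum_i\int_\R(\eta_\e*\theta^i)\,\partial_x(a^i(u^\e))=\int_\R Q(u^\e,w^\e).$$
Finally, $\int f(w^{\e,i})\le\int f(\theta^i)$ by Jensen's inequality. We conclude by summing \eqref{identity} over $i$ and applying \eqref{norm} to $w_0^i$.
\end{proof}

\begin{lem}[\bf Equi-integrability and equicontinuity]\label{equi}
Let $K=C_1+M/e$ and $t\in[0,T]$. For every set $A\subset\R$ of finite positive measure $|A|$,
\begin{equation}\label{UI}
\int_A|w^\e(t,\cdot)|\le\frac{K}{\ln(1+1/|A|)} .
\end{equation}
For all $x\in\R$ and $\delta\ge0$,
\begin{equation}\label{cone}
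u^{\e,i}(t,x-M_0\delta)\le u^{\e,i}(t+\delta,x)\le u^{\e,i}(t,x+M_0\delta).
\end{equation}
Moreover, $u^\e$ satisfies \eqref{modulus} with $C_2=K\max(1,2M_0)$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{equi}]
By $(H2)$ we have $\D[u^\e]\ge0$, so $\N[u^\e](t)\le C_1$. Apply \eqref{e3} with $s=w^{\e,i}$ and $\lambda=\ln(1+1/|A|)$, integrate over $A$ and sum over $i$. This gives \eqref{UI}.

By \eqref{transport} and \eqref{average}, $|\partial_tu^{\e,i}|\le M_0\,\partial_xu^{\e,i}$. Integrating along lines of slope $\pm M_0$ gives \eqref{cone}. Consequently
\begin{equation}\label{time}
|u^{\e,i}(t+\delta,x)-u^{\e,i}(t,x)|\le\int_{-M_0\delta}^{M_0\delta}w^{\e,i}(t,x+y)\,dy .
\end{equation}
Estimate \eqref{modulus} now follows from \eqref{UI} on intervals of lengths $h$ and $2M_0\delta$, and from \eqref{e1} with $\kappa=\max(1,2M_0)$.
\end{proof}

\section{Passage to the limit and proof of Theorem \ref{th1}}\label{s4}

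\step{Step 1 (Continuity):}
By Lemma \ref{equi} and the Arzel\`a--Ascoli theorem, there is a sequence $\e_n\to0$ such that $u^n:=u^{\e_n}$ converges locally uniformly on $[0,+\infty)\times\R$ to a continuous map $u$. We write $w^n$ and $c^n$ accordingly. The limit takes its values in $U$ and is nondecreasing in $x$. It satisfies \eqref{ID}, \eqref{modulus}, \eqref{cone} and the $L^\infty$ bound in \eqref{bounds}. Inequality \eqref{entn} is Proposition \ref{entropy}.

\step{Step 2 (The equation):}
Fix $t\ge0$. By \eqref{UI} and the Dunford--Pettis theorem, the sequence $w^n(t,\cdot)$ is weakly relatively compact in $L^1$ of every bounded interval. Its only possible limit is $w(t,\cdot):=\partial_xu(t,\cdot)$. Hence
$$w^n(t,\cdot)\rightharpoonup w(t,\cdot)\ \text{ in }L^1_{loc}(\R),\qquad \int_\R|w(t,\cdot)|\le m .$$
By dominated convergence in $t$, we also have $w^n\rightharpoonup w$ in $L^1_{loc}([0,+\infty)\times\R)$. By \eqref{average}, $c^n\to a(u)$ locally uniformly. Therefore
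$$\partial_tu^{n,i}=-c^{n,i}w^{n,i}\rightharpoonup-a^i(u)\,w^i\quad\text{in }L^1_{loc}.$$
Thus $u\in W^{1,1}_{loc}$, and $u$ solves \eqref{P}.

\step{Step 3 (The estimates):}
Since $f$ is convex, continuous and non-negative, its integral is weakly lower semicontinuous in $L^1_{loc}$. So for $t\in[0,T]$,
\begin{equation}\label{lsc}
\N[u](t)\le\liminf_{n\to\infty}\N[u^n](t)\le C_1 .
\end{equation}
By \eqref{norm}, it follows that $\|w^i(t,\cdot)\|_{\LL}\le\max(1,C_1+2m)$. Inequality \eqref{time} passes to the limit, and Jensen's inequality then yields
$$\|u^i(t+\delta,\cdot)-u^i(t,\cdot)\|_{\LL}\le2M_0\delta\,\|w^i(t,\cdot)\|_{\LL},$$
as well as the same bound in $L^1(\R)$. Hence $t\mapsto u(t,\cdot)-u_0$ is Lipschitz from $[0,T]$ to $[\LL(\R)]^M$. This proves Theorem \ref{th1}. \hfill$\Box$

\section{The dissipation term and proof of Theorem \ref{th2}}\label{s5}

Fix $t\in[0,T]$. Let $q^n\ge0$ be equal to $Q(u^n,w^n)$ on $(0,t)\times\R$ and to $0$ elsewhere. By \eqref{entn} and \eqref{lsc}, it suffices to prove that
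\begin{equation}\label{goal}
\iint_{G_t}Q(u,w)\le\liminf_{n\to\infty}\iint q^n .
\end{equation}

\step{Step 1 (Localization):}
Let $B_r\subset\R^2$ be the disc of radius $r$ centered at $0$. Choose $0\le\varphi\in C_c^\infty(B_1)$ of integral $1$, and put
$$\langle g\rangle_{p,r}=\iint g(p+rz)\,\varphi(z)\,dz .$$
We have $\iint\langle q^n\rangle_{p,r}\,dp=\iint q^n$. So, by two applications of Fatou's lemma, \eqref{goal} follows if
\begin{equation}\label{local}
Q(u(p),w(p))\le\liminf_{r\to0}\,\liminf_{n\to\infty}\,\langle q^n\rangle_{p,r}
\qquad\text{for a.e. }p\in G_t .
\end{equation}
Fix a Lebesgue point $p\in G_t$ of $\nabla u=(\partial_tu,\partial_xu)$, and set $\xi=w(p)$. We write $A_{n,r}\leadsto A$ when $\lim_{r\to0}\limsup_n|A_{n,r}-A|=0$. The form $Q$ is the sum of the forms $Q_I$, where $I$ runs over the classes at $u(p)$, and of the terms indexed by pairs $(i,j)$ with $a^i(u(p))\ne a^j(u(p))$. We treat these two kinds of terms separately.

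\step{Step 2 (Equal speeds):}
Since $u(p)$ is regular, $Q_I(u^n,w^n-\xi)\ge0$ on $p+B_r$ for $r$ small and $n$ large. This reads
$$Q_I(u^n,w^n)\ge\sum_{i,j\in I}a^i_{,j}(u^n)\big(w^{n,i}\xi_j+\xi_iw^{n,j}-\xi_i\xi_j\big).$$
The right-hand side is affine in $w^n$, with uniformly convergent coefficients. Its average $\langle\,\cdot\,\rangle_{p,r}$ therefore satisfies $\langle\,\cdot\,\rangle_{p,r}\leadsto Q_I(u(p),\xi)$.

\step{Step 3 (Distinct speeds):}
Suppose that $\gamma:=a^j(u(p))-a^i(u(p))\ne0$, and write $\{g,h\}=\partial_tg\,\partial_xh-\partial_xg\,\partial_th$. Let $k_r$ be the mean of $u$ over $p+B_{2r}$, and put $u_r(z)=(u(p+rz)-k_r)/r$. We integrate by parts, and then use the uniform convergence of $u^n$ and the weak convergence of $\nabla u^n$. This gives
\begin{equation}\label{jac}
\lim_{n\to\infty}\big\langle\{u^{n,i},u^{n,j}\}\big\rangle_{p,r}=-\iint u_r^i\,\{\varphi,u_r^j\}.
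\end{equation}

Since $p$ is a Lebesgue point, Poincar\'e's inequality shows that $u_r$ tends to the linear map $L(z)=\nabla u(p)z$ in $W^{1,1}(B_2)$ as $r\to0$. The convergence is also uniform on $B_1$. To see this, let $\Gamma_\sigma=\{(s,y)\in B_\sigma:\ y\ge M_0|s|\}$ for $0<\sigma<1$. By \eqref{cone} and monotonicity in $x$, the value $u_r^i(z)$ lies between the means of $u_r^i$ over $z-\Gamma_\sigma$ and $z+\Gamma_\sigma$. These means converge, uniformly in $z\in B_1$, to those of $L^i$, which are $L^i(z)+O(\sigma)$.

As $r\to0$, the right-hand side of \eqref{jac} thus tends to
$$-\iint L^i\{\varphi,L^j\}=\{L^i,L^j\}=\gamma\,\xi_i\xi_j,$$
where the last equality is \eqref{P} at $p$. By \eqref{transport}, we have shown that
$$\big\langle(c^{n,j}-c^{n,i})\,w^{n,i}w^{n,j}\big\rangle_{p,r}\leadsto\gamma\,\xi_i\xi_j .$$
Now $w^{n,i}w^{n,j}\ge0$. Moreover, uniformly on $p+B_r$, we have $c^{n,j}-c^{n,i}\leadsto\gamma\neq0$ and $a^i_{,j}(u^n)\leadsto a^i_{,j}(u(p))$. Hence
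$$\big\langle a^i_{,j}(u^n)\,w^{n,i}w^{n,j}\big\rangle_{p,r}\leadsto a^i_{,j}(u(p))\,\xi_i\xi_j .$$
Adding the contributions of Steps 2 and 3 gives \eqref{local}. This proves Theorem \ref{th2}. \hfill$\Box$

\begin{rem}[\bf Failure of lower semicontinuity at non-regular states]\label{ex}
Take $M=2$, $U=[0,1]^2$ and $a(u)=(u^2,u^1)$. Then $Q=2\xi_1\xi_2$, and the non-regular states are those with $u^1=u^2$. Cut $[0,1]$ into $2n$ equal intervals. Let $u_0$ vanish for $x\le0$, with $\partial_xu_0$ equal alternately to $(2,0)$ and $(0,2)$ on these intervals, and to $0$ for $x>1$.

On each interval, the component that varies has a constant speed, and these speeds are nondecreasing from left to right. Translating each interval at its own speed therefore gives an exact Lipschitz solution, and its dissipation is zero. As $n\to\infty$, these solutions converge uniformly to
$$u^1=u^2=\min\big(1,\,x_+/(1+t)\big),$$
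whose dissipation is $2\ln(1+t)>0$.

This does not contradict \eqref{full}. It shows that \eqref{full} cannot be obtained at such states from lower semicontinuity of $\D$, even along exact solutions.
\end{rem}

\end{document}
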